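# Linear conservativity of the Reflection Calculus over the Worm Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Almeida Borges and Joosten proved that the Reflection Calculus RC is conservative over their variable-free Worm Calculus WC. Their proof gives an exponential procedure for finding derivations, and they asked for a polynomial one. We extend the theorem to all conjunction-free sequents, with variables allowed, and prove it with optimal bounds. Every derivable sequent of length $n$ has a derivation with $O(n)$ lines and $O(n^2)$ symbols, and derivability is decidable in time $O(n)$. We also show that the closed fragment of RC, with conjunction, has comparison complexity $\Theta(n\log n)$. Finally, we answer negatively their question about non-Euclidean universal models.

## 1. Introduction

### The calculi

Fix a linear order $\Lambda$, whose elements we call *letters*. In [1] the letters are ordinals. Formulas of RC [3, 7] are built from $\top$ and variables by $\wedge$ and diamonds $\langle a\rangle$, $a\in\Lambda$. We write $a\varphi$ for $\langle a\rangle\varphi$. The axioms of RC are
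$$\varphi\vdash\varphi,\quad \varphi\vdash\top,\quad \varphi\wedge\psi\vdash\varphi,\quad \varphi\wedge\psi\vdash\psi,\quad aa\varphi\vdash a\varphi,$$
and, for $a>b$,
$$a\varphi\vdash b\varphi,\qquad\qquad a\varphi\wedge b\psi\vdash a(\varphi\wedge b\psi)\quad\text{(J)}.$$
Its rules are cut, conjunction introduction, and necessitation (from $\varphi\vdash\psi$ infer $a\varphi\vdash a\psi$).

A *term* is a conjunction-free formula $Ax$, where $A$ is a word over $\Lambda$ and $x$ is $\top$ or a variable. Its length is $|A|$. A *worm* is a term $A\top$, which we also write as $A$. The symbols $S,T,X,Y,Z$ denote terms. We write $A>c$ if every letter of $A$ exceeds $c$, and likewise $A\ge c$. For nonempty $A$, its least letter is $\mu(A)$. The same notation applies to terms.

The calculus $\mathrm{WC}^v$ has the axioms
$$X\vdash\top,\qquad p\vdash p,\qquad aaX\vdash aX\ \ \text{(Tr)},\qquad aX\vdash bX\ \text{ for }a>b\ \ \text{(Mon)}$$
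and the rules
$$\frac{X\vdash Y\quad Y\vdash Z}{X\vdash Z}\ \text{(Cut)}\qquad \frac{X\vdash Y}{aX\vdash aY}\ \text{(Nec)}\qquad \frac{X\vdash B\top\quad X\vdash aY}{X\vdash BaY}\ \text{(R3), for }B>a.$$
Its restriction to worms is the Worm Calculus WC of [1]. A *derivation* is a sequence of sequents, called lines, each an axiom or a consequence of earlier lines. A line may be used more than once.

### Previous results

The main theorem of [1] (Theorem 6.1 there) says that RC and WC derive the same sequents between worms. The authors note that their procedure is exponential and leave open the existence of a polynomial syntactic algorithm.

Dashkov [7] proved that RC is decidable in polynomial time; see also Beklemishev [4]. That algorithm evaluates the succedent in a Kripke model which can have quadratically many edges, and it does not produce WC-derivations. Normal forms for worms are developed in [2, 6].

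Beklemishev [5] eliminated conjunction from derivations in logics axiomatized by sequents $Ap\vdash Bp$, but axiom (J) is not of this form. Later proof systems include tree rewriting for RC [12] and cut-free calculi for one modality [11]. I know of no earlier polynomial bound on WC-derivations, and of no conjunction-free axiomatization of the polymodal fragment with variables.

### New results

Time is measured on a unit-cost random access machine in which copying or comparing letters takes one step. All constants are independent of $\Lambda$.

**Theorem 1.** *Let $X,Y$ be terms and let $n=|X|+|Y|+1$.*

(a) *$X\vdash Y$ is derivable in RC if and only if it is derivable in $\mathrm{WC}^v$. In that case it has a $\mathrm{WC}^v$-derivation with $O(n)$ lines, each of length $O(n)$. If $X$ and $Y$ are worms, this is a WC-derivation.*

(b) *Derivability can be decided in time $O(n)$, and the derivation can be written out in time $O(n^2)$.*

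(c) *For $a>b$ the sequent $a\top\vdash b^k\top$ is derivable, and every $\mathrm{WC}^v$-derivation of it has at least $k$ lines and at least $k(k+1)/2$ letters. So the bounds on lines, symbols and output time are optimal.*

The algorithm manipulates only words; models are used only to prove it correct. This solves the problem posed in [1].

The case with variables differs from the closed case. For example, $10\top$ and $1\top$ are equivalent and $1p\vdash 10p$ is derivable, but $10p\vdash 1p$ is not.

**Theorem 2.** *Derivability of variable-free RC-sequents of size $n$ can be decided in time $O(n\log n)$. If $\Lambda$ is infinite, every deterministic algorithm for this problem that inspects letters only by comparing them needs $\Omega(n\log n)$ comparisons.*

Thus passing from closed RC to WC saves exactly a logarithmic factor in this model. Sections 2–7 prove Theorem 1 without using the theorem of [1], and Section 8 proves Theorem 2. Section 9 answers the other open question of [1].

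## 2. Derived rules and path models

Unless stated otherwise, derivations are in $\mathrm{WC}^v$.

**Lemma 2.1.**

(i) *(Prefixing.) From $S\vdash T$ one derives $QS\vdash QT$ for all suffixes $Q$ of $A$, in $|A|$ lines in total.*

(ii) *(Lowering and chaining.) If $c\le a$, then from $X\vdash aY$ one derives $X\vdash cY$. If $c\le a,b$, then from $X\vdash aY$ and $Y\vdash bZ$ one derives $X\vdash cZ$. Each takes $O(1)$ lines.*

(iii) *(Unfolding $A$ over $S$.) From $S\vdash S$ one derives, for all factorizations $A=PQ$, the line $QS\vdash QS$ and, if $P$ is nonempty, the line $AS\vdash\mu(P)QS$. This takes $O(|A|)$ lines in total.*

*Proof.* Part (i) is repeated Nec. Lowering is Mon and Cut. For chaining, lower both premises to $c$ and use $X\vdash cY\vdash ccZ\vdash cZ$. For (iii), obtain the identities by (i). Each identity $bQS\vdash bQS$ has the form $Y\vdash bZ$ with $Z=QS$, so we can chain them from left to right. ∎

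For $B>a$ we have
$$B\wedge aY\equiv_{\mathrm{RC}}BaY. \tag{1}$$
From left to right this is induction on $B$ using (J). It shows that everything derivable in $\mathrm{WC}^v$ is derivable in RC. From right to left it follows from Lemma 2.1.

RC is sound for Kripke models with transitive relations $R_c$ such that, for $a>c$, we have $R_a\subseteq R_c$, and $iR_aj$ together with $iR_ck$ implies $jR_ck$. This is a direct check of the axioms; see [4, 7]. We use an explicit form of the canonical models of those papers.

For $X=a_1\cdots a_Lx$, the *path model* $M(X)$ has points $0,\dots,L$, and $iR_cj$ holds if and only if
$$\bigl(i<j\text{ and }a_{i+1}\cdots a_j\ge c\bigr)\quad\text{or}\quad\bigl(1\le j\le i\text{ and }a_j\cdots a_i>c\bigr).$$
If $x$ is a variable, it is true only at $L$. All other variables are false everywhere.

We picture $a_r$ as lying between the points $r-1$ and $r$. Three facts are immediate from the definition:

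- No step enters $0$.
- An $R_c$-step never crosses a letter smaller than $c$.
- The frame induced on $\{0,\dots,r\}$ is that of $M(a_1\cdots a_r)$.

**Lemma 2.2.** *RC is sound for $M(X)$, and $X$ is true at $0$. A worm $A$ is true at no other point of $M(A)$.*

*Proof.* Fix $c$. The $R_c$-successors of $i$ form the interval $(f(i),g(i)]$. Here $f(i)$ is the largest $k\le i$ with $a_k\le c$, or $0$ if there is none, and $g(i)$ is the largest $j\ge i$ with $a_{i+1}\cdots a_j\ge c$.

If $iR_cj$, then $f(j)\ge f(i)$ and $g(j)=g(i)$, so $R_c$ is transitive. If $iR_aj$ with $a>c$, then $iR_cj$, and all letters between $i$ and $j$ exceed $c$. So $i$ and $j$ have the same $R_c$-successors. This proves soundness. The walk $0,1,\dots,L$ witnesses $X$ at $0$.

Suppose that $i_0R_{a_1}i_1\cdots R_{a_L}i_L$ with $i_0>0$. If $i_t>t$, then $i_{t+1}>t+1$, because $i_{t+1}\le t+1\le i_t$ would force $a_{t+1}>a_{t+1}$. Hence $i_L>L$, which is impossible. ∎

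Define the *sign*
$$\sigma(X,Y)=\begin{cases}+&\text{if $Y$ is true at some nonzero point of $M(X)$,}\\ 0&\text{if $Y$ is true at $0$ and nowhere else,}\\ -&\text{if $Y$ is true nowhere.}\end{cases}$$

## 3. Normal words

Order words lexicographically from the right. That is, $E\prec A$ if $E$ is a proper suffix of $A$, or if $E$ ends in $bV$ and $A$ ends in $aV$ with $b<a$. This is a linear order.

Suppose that $E\prec A$, and let $V$ be their longest common suffix. The suffix $aV$ of $A$ is the *critical suffix of $A$ for $E$*. It satisfies $E\prec aV$ and $|aV|\le|E|+1$.

The *left block* of an occurrence of a letter $c$ in a word is the longest factor $>c$ immediately to its left. The *right block* is defined symmetrically. Blocks may be empty. A word is *normal* if at every occurrence the left block is $\preceq$ the right block. This is a letter-by-letter version of the normal forms of [2, 6].

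Suffixes of normal words are normal. If $PcQ$ is normal and $P>c$, then $P$ is normal, since the blocks of its letters are unchanged. In particular, blocks of normal words are normal.

**Lemma 3.1.** *Let $E$ be normal and $E\prec A$. From $S\vdash S$ and $S\vdash T$ one derives $AS\vdash\mu(A)ET$ in $O(|A|+|E|)$ lines.*

*Proof.* By unfolding $A$ over $S$ and chaining, it suffices to treat the case in which $A=aV$ is its own critical suffix. In this case we prove the bound $K(2|E|+1)$ by induction on $|E|$, for a suitable constant $K$.

Prefixing gives $AS\vdash aVT$. If $E=V$, lower $a$ to $\mu(A)$ and we are done.

Otherwise $E$ ends in $b_1V$ with $b_1<a$. Let $E_1$ be the left block of this $b_1$, let $b_2$ be the letter preceding $E_1$, and so on. This gives
$$E=E_kb_k\cdots E_1b_1V,\qquad a>b_1\ge\dots\ge b_k,$$
where each $E_i$ is normal and $E_i>b_i$. Let $H_i$ be the longest prefix of $V$ with $H_i>b_i$. We claim that
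$$E_i\prec aH_i. \tag{2}$$
By normality it is enough to show that the right block of $b_i$ is $\prec aH_i$. We use induction on $i$.

- If $i=1$, that block is $H_1$.
- If $b_i=b_{i-1}$, it is $E_{i-1}$, and $H_i=H_{i-1}$.
- If $b_i<b_{i-1}$, it ends in $b_1H_i$, and $b_1<a$.

This proves (2).

Unfold $A$ over $S$ once. Let $C_i$ be the critical suffix of $aH_i$ for $E_i$, and write $A=P_iC_iQ_i$ with $P_iC_i=aH_i$. The induction hypothesis, with $Q_iS$ and $\top$ in place of $S$ and $T$, gives $C_iQ_iS\vdash\mu(C_i)E_i$. Chaining, if $P_i$ is nonempty, yields
$$AS\vdash m_iE_i,\qquad\text{where } m_i=\mu(aH_i)>b_i. \tag{3}$$

Now lower $AS\vdash aVT$ to $AS\vdash b_1VT$. Given a line $AS\vdash b_iZ$, rule R3 and (3) give $AS\vdash m_iE_ib_iZ$. Lower $m_i$ to $b_{i+1}$ if $i<k$, and to $\mu(A)$ if $i=k$. After $k$ rounds we have $AS\vdash\mu(A)ET$.

For a suitable absolute $K$, at most $K(|V|+k+1)$ lines lie outside the recursive calls. The total is at most
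$$K(|V|+k+1)+\sum_iK(2|E_i|+1)\le K(2|E|+1).\qquad∎$$

## 4. Normalization in linear time

We read a word from right to left and keep a normal word on a stack. As in Duval's algorithm for Lyndon factorization [8], one pointer will tell us which letters may come next.

Let $N=w_h\cdots w_1$ be normal, with top cell $h$. Let $\lambda(k)$ be the largest $j<k$ with $w_j\le w_k$, or $0$ if there is none. Put $d(k)=k-\lambda(k)$. Each cell $k$ gives a factorization
$$N=V\,c\,U\,W, \tag{4}$$
where $c=w_k$ and $U$ is its right block. Thus $|U|=d(k)-1$, and $W$ is empty or begins with a letter $\le c$.

Call $k$ *tight* if $V$ is a suffix of $U$. In that case $V>c$. The top cell is always tight. For tight $k$ define its *bound*
$$\beta(k)=w_{h+1-d(k)}.$$
This is the letter of $cU$ immediately before the suffix $V$. So $\beta(k)=c$ if $V=U$, and $\beta(k)>c$ otherwise.

**Lemma 4.1.**

(i) *$aN$ is normal if and only if $a\le\beta(k)$ for all tight $k$.*

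(ii) *In that case, a cell $k\le h$ is tight in $aN$ if and only if it is tight in $N$ and $a=\beta(k)>w_k$.*

(iii) *If $k<k'$ are tight, then $w_k<w_{k'}$ and $\beta(k)\le\beta(k')$.*

*Proof.* (i) Prefixing $a$ changes the left block of $k$ only when $aV>c$, and then it changes from $V$ to $aV$. In that situation $V\preceq U$. If $k$ is not tight, it follows that $aV\prec U$. If $k$ is tight, the conditions $aV>c$ and $U\prec aV$ together are equivalent to $a>\beta(k)$.

(ii) Both conditions say that $aV$ is a suffix of $U$.

(iii) Use (4) for $k$. The cell $k'$ and its right block lie inside $V$, and $V>c$. The word $VW$ is a suffix of $N$. Since $W$ is empty or begins with a letter $\le c$, the copy of $k'$ in $VW$ has the same right block as $k'$. So this copy is tight in $VW$, with bound $\beta(k')$. The word $\beta(k)VW$ is also a suffix of $N$, hence normal. By (i), $\beta(k)\le\beta(k')$. ∎

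**The stack algorithm.** Start with the empty stack. For each letter $a$ of the input $A$, from right to left, do the following.

1. While the stack is nonempty and $a>\beta(\kappa)$, where $\kappa$ is the least tight cell, pop the top $d(\kappa)$ cells.
2. Push $a$.

Let $\overline A$ be the final stack. It is a subsequence of $A$, and by Lemma 4.1 it is normal. If $A$ is normal, nothing is popped, so $\overline A=A$.

In the notation (4) for $\kappa$, one iteration of step 1 replaces $VcUW$ by $VW$. It removes $|U|+1$ cells, and
$$aV>c,\qquad U\prec aV,\qquad |V|\le|U|. \tag{5}$$

**Lemma 4.2.** *The algorithm runs in time $O(|A|+1)$.*

*Proof.* With cell $h$ store $\lambda(h)$ and the least tight cell $\kappa_h$ of $w_h\cdots w_1$. These depend only on cells up to $h$, so they remain valid after pops. Each test then takes constant time, and at most $|A|$ cells are ever popped. It remains to compute the two pointers at a push.

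If $h>0$ and $a=\beta(\kappa_h)>w_{\kappa_h}$, then $\kappa_{h+1}=\kappa_h$ by Lemma 4.1(ii). Otherwise, by Lemma 4.1(iii), either $a<\beta(k)$ for all tight $k$, or $a\le w_k$ for all tight $k$. Then no old cell stays tight, and $\kappa_{h+1}=h+1$.

To find $\lambda(h+1)$, follow the chain $h,\lambda(h),\lambda^2(h),\dots$ until reaching $0$ or a letter $\le a$. The chain consists of the cells whose letter is at most every letter above them. A push that skips $s$ cells changes the length of the chain by $1-s$. Replacing $VcUW$ by $VW$ leaves the part of the chain in $W$ unchanged. So it lengthens the chain by at most $|V|$, which is less than the number of cells popped. Hence at most $2|A|$ cells are skipped in total. ∎

Say that a term $T$ *stops* $A$ if $T=\top$, or if $T$ begins with a letter $e$ such that $A\ge e$.

**Lemma 4.3.** *Let $T$ stop $A$. From $T\vdash T$ one derives $A'T\vdash\overline{A'}T$ and $\overline{A'}T\vdash A'T$ for all suffixes $A'$ of $A$, in $O(|A|+1)$ lines in total.*

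*Proof.* Follow the algorithm. After each push, record $NT\vdash NT$ for the new stack $N$, using one Nec. When a letter $a$ is read, apply Nec to the two current sequents. By Cut, it then suffices to derive, for each iteration of step 1, both directions of
$$aVcUS\equiv aVS,\qquad\text{where } S=WT,$$
in $O(|U|+1)$ lines. The line $S\vdash S$ is available because $W$ is an earlier stack. The term $S$ is $\top$ or begins with a letter $e\le c$. We use (5).

From left to right, prefixing gives $aVcUS\vdash aV$, which suffices if $S=\top$. Otherwise let $S=eS'$. Unfolding gives $aVcUS\vdash cS$. Chaining with $S\vdash eS'$ gives $aVcUS\vdash eS'$, and R3 finishes.

From right to left, $U$ is normal and $U\prec aV$. Lemma 3.1 and lowering give $aVS\vdash cUS$. Prefixing gives $aVS\vdash aV$, and R3 finishes. ∎

## 5. Closed sequents

**Lemma 5.1.** *The sign $\sigma(A,E)$ of two worms is $+$, $0$ or $-$ according as $\overline E\prec\overline A$, $\overline E=\overline A$ or $\overline A\prec\overline E$.*

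*Suppose that $S$ and $T$ both stop $AE$, and that the lines $S\vdash S$, $T\vdash T$ and $S\vdash T$ are given. Then in $O(|A|+|E|+1)$ lines one derives $AS\vdash\mu(A)ET$ in the first case, and $AS\vdash ET$ in the second.*

*Proof.* If $\overline E\prec\overline A$, Lemmas 4.3 and 3.1 give
$$AS\vdash\overline AS\vdash\mu(\overline A)\overline ET\vdash\mu(A)ET.$$
If $\overline E=\overline A$, we have $AS\vdash\overline AS\vdash\overline ET\vdash ET$.

To determine the sign, take $S=T=\top$ and use Lemma 2.2. In the first case, $E$ holds at a successor of $0$ in $M(A)$. In the second, $A$ and $E$ are equivalent, so $E$ holds only at $0$. In the third, $E\vdash\mu(E)A$ is derivable. A point satisfying $E$ would then have a successor, necessarily nonzero, satisfying $A$. This is impossible. ∎

**Proposition 5.2.** *For worms $A,B$, put $n=|A|+|B|+1$. Derivability of $A\vdash B$ in RC is decidable in time $O(n)$. If it holds, there is a WC-derivation with $O(n)$ lines.*

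*Proof.* We use the head–remainder decomposition of [1, §4]. Assume that $B$ is nonempty, and write
$$B=b_1E_1\cdots b_kE_k,\qquad b_1>\dots>b_k,\quad E_i\ge b_i.$$
Let $N=\overline A$, and let $H_i$ be the longest prefix of $N$ with $H_i\ge b_i$. Each $H_i$ is normal. The algorithm accepts if and only if
$$\overline{E_i}\prec H_i\quad\text{for all }i. \tag{6}$$
The prefixes $H_i$ increase with $i$, so one scan finds them all. The $i$-th comparison takes time $O(|E_i|+1)$. By Lemma 4.2 the whole test takes time $O(n)$.

Suppose that RC derives $A\vdash B$. By (1) and Lemma 4.3 it derives $N\vdash b_iE_i$, so $b_iE_i$ is true at $0$ in $M(N)$. A witnessing walk has labels $\ge b_i$, so it stays inside $M(H_i)$. Hence $\sigma(H_i,E_i)=+$, and Lemma 5.1 gives (6).

Conversely, assume (6). Derive $A\vdash N$ and unfold $N$ over $\top$ once. Let $C_i$ be the critical suffix of $H_i$ for $\overline{E_i}$, and write $N=P_iC_iQ_i$ with $P_iC_i=H_i$. Since $|C_i|\le|E_i|+1$, Lemmas 3.1 and 4.3 give $C_iQ_i\vdash\mu(C_i)E_i$ in $O(|E_i|+1)$ lines. Chaining and lowering give $N\vdash b_iE_i$. Finally, $k-1$ applications of R3, from right to left, give $N\vdash B$. All terms used are worms. ∎

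## 6. Sequents with variables

### 6.1 Many comparisons at once

We shall need to compare many suffixes of one word with other words. Applying Lemma 5.1 to each pair separately could take quadratically many lines. The next lemma shares the work.

**Lemma 6.1.** *Let $A_1,\dots,A_q$ be suffixes of $A$, not necessarily distinct, and let $\sigma(A_i,E_i)=+$ for all $i$. Then all the sequents $A_i\vdash\mu(A_i)E_i$ can be derived in $O\bigl(1+|A|+\sum_i(|E_i|+1)\bigr)$ lines in total.*

*Proof.* Let $A[s]$ be the suffix of length $s$, so that $\overline{A[s]}$ is the stack at time $s$. Apply Lemma 4.3 once to $A$ and once to each $E_i$, with $T=\top$.

Write $A_i=A[s_i]$. Let $C_i$ be the critical suffix of $\overline{A_i}$ for $\overline{E_i}$, and put $t_i=|C_i|\le|E_i|+1$. Let $r_i\le s_i$ be the time at which the top cell of $C_i$ was pushed. Then $C_i=\overline{A[r_i]}$. By Lemma 3.1, a further $O(|E_i|+1)$ lines give
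$$A[r_i]\vdash\mu(C_i)E_i. \tag{7}$$

For $r<s$, write $A[s]=P\,A[r]$ and call $A[s]\vdash\mu(P)A[r]$ the *link* of the interval $[r,s]$. Links of adjacent intervals chain to the link of their union. If $r_i=s_i$, the required sequent follows from (7) by lowering. Otherwise it follows by chaining the link of $[r_i,s_i]$ with (7). It remains to derive these links.

Put
$$I_0=\{0,\dots,|A|\},\qquad I_t=\bigcup_{i:\ t_i\ge t}\{r_i,s_i\}\quad(t\ge1).$$
These sets decrease with $t$, and
$$\sum_t|I_t|\le|A|+1+2\sum_it_i. \tag{8}$$
The links between consecutive elements of $I_0$ are identity sequents, obtained by prefixing. The links between consecutive elements of $I_t$ follow from those for $I_{t-1}$ in $O(|I_{t-1}|)$ lines.

Fix $t\ge1$ and consider the intervals $[r_i,s_i]$ with $t_i=t$. The cell pushed at height $t$ at time $r_i$ is still present at time $s_i$. Hence any two of these intervals have the same left endpoint or are disjoint. For each left endpoint, chain along $I_t$ up to the largest corresponding right endpoint. This derives all links with $t_i=t$ in $O(|I_t|)$ lines. Summing over $t$ and using (8) proves the lemma. ∎

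### 6.2 A recursion for the sign

In this subsection all terms denoted by $X,Y,Z$, with or without indices, end in the same variable $p$.

**Lemma 6.2.**

(i) *Let $A>c$ and $E>c$. If $\sigma(Ap,Z)=+$, then $\sigma(Ap,EcZ)=\sigma(A,E)$. Otherwise $\sigma(Ap,EcZ)=-$.*

(ii) *Let $X=DcX'$ with $D\ge c$ and $X'>c$. Let $Z_0>c$, let $Z_i=E_icZ_{i-1}$ with $E_i>c$ for $1\le i\le k$, and let $Y=Z_k$, where $k\ge0$. If $\sigma(X',Z_0)=-$, then $\sigma(X,Y)=-$. Otherwise let $t$ be the largest index with $\sigma(X',Z_t)\ne-$.*

- *If $t=k$, then $\sigma(X,Y)=+$.*
- *If $t<k$, write $Y=FcZ_t$. Then $\sigma(X,Y)=\sigma(D,F)$.*

*Proof.* (i) Since $A>c$, the $R_c$-successors of any point of $M(Ap)$ are exactly the nonzero points. So $cZ$ is true everywhere if $\sigma(Ap,Z)=+$, and nowhere otherwise. In the first case $EcZ$ is true exactly where $E\top$ is.

(ii) Call the points $0,\dots,|D|$ of $M(X)$ *lower*, and the other points *upper*. The two parts are separated by the displayed letter $c$. The lower part is the frame of $M(D)$. For labels $\ge c$, the upper part is closed under successors and is a copy of $M(X')$. In particular, the truth of each $Z_i$ at upper points agrees with its truth in $M(X')$.

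A walk witnessing $Z_0$ ends at the last point and has labels $>c$, so it lies in the upper part. If $\sigma(X',Z_0)=-$, then $Z_0$ is true nowhere in $M(X)$, and neither is $Y$. If $t=k$, then $Y$ holds at an upper point, which is nonzero.

Let $t<k$. Every lower point is $R_c$-related to every upper point, so it satisfies $cZ_t$. Thus $Y$ holds at every point that satisfies $F$ in $M(D)$.

Conversely, take a walk witnessing $Y$. The point where its $Z_{t+1}$-part begins is lower, by the choice of $t$. All earlier points are lower, because the upper part is closed under successors. The steps labelled by $E_{t+1}$ cannot cross $c$. So the whole $F$-part of the walk lies in $M(D)$. Hence $Y$ holds at exactly the points satisfying $F$ in $M(D)$. ∎

The *certificate* of a pair $(X,Y)$ is the sequent $X\vdash\mu(X)Y$ if its sign is $+$, and the sequent $X\vdash Y$ if its sign is $0$.

**Proposition 6.3.** *Put $n=|A|+|B|+1$. The sign $\sigma(Ap,Bp)$ is computable in time $O(n)$. If it is not $-$, the certificate has a derivation with $O(n)$ lines.*

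*Proof.* **The algorithm.** We maintain suffixes $X'$ of $Ap$ and $Y'$ of $Bp$, together with their sign. Initially $X'=Y'=p$ and the sign is $0$.

At each stage, let $c$ be the larger of the letters immediately preceding $X'$ and $Y'$, or the only such letter if one input is exhausted. Extend $X'$ and $Y'$ to the longest suffixes $X$ and $Y$ whose letters are all $\ge c$. The successive values of $c$ strictly decrease, so $X'>c$ and $Y'>c$. Therefore either $X=X'$, or $X=DcX'$ with $D\ge c$. Also $Y=Z_k$ as in Lemma 6.2(ii), with $Z_0=Y'$.

Use Lemma 6.2(i) to compute $\sigma(X',Z_1),\dots,\sigma(X',Z_k)$ in turn. If $X=X'$, this gives $\sigma(X,Y)$. Otherwise apply Lemma 6.2(ii). If $\sigma(X,Y)=-$, the same lemma shows that all later signs are $-$, and we stop.

Alongside this, run the stack algorithm on $A$, so that $\overline{A'}$ is available when $X'=A'p$. By Lemma 5.1, a use of (i) requires only normalizing $E_i$ and comparing the result with $\overline{A'}$ from the right. This takes time $O(|E_i|+1)$. A use of (ii) takes time $O(|D|+|F|+1)$. So each stage takes time linear in the number of letters added at that stage, and the total is $O(n)$.

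**The derivation.** Suppose that the final sign is not $-$. First derive the following lines:

- the identities for all suffixes of $Ap$ and $Bp$;
- $A'p\vdash A'$ and $A'\vdash\overline{A'}$ for all suffixes $A'$ of $A$;
- $A'\vdash\mu(A')E_i$ for every use of (i), at any stage, with result $+$.

The factors $E_ic$ from all stages are disjoint in $B$. So these lines number $O(n)$, by Lemmas 2.1, 4.3 and 6.1. We now derive certificates along the computation, starting from $p\vdash p$.

Consider a use of (i) whose result is not $-$. The previous certificate is $X'\vdash mZ_{i-1}$ with $m=\mu(X')>c$. Lower it to $X'\vdash cZ_{i-1}$.

- If the result is $+$, we have $X'\vdash A'\vdash mE_i$, and R3 gives $X'\vdash mZ_i$.
- If the result is $0$, we have $X'\vdash\overline{A'}=\overline{E_i}\vdash E_i$, and R3 gives $X'\vdash Z_i$.

Either case costs $O(|E_i|+1)$ lines.

Consider a use of (ii). The certificate of $(X',Z_t)$ gives $cX'\vdash cZ_t$ in $O(1)$ lines, by Nec or by chaining. Note that $\mu(X)=c$.

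- If $t=k$, unfolding $Dc$ over $X'$ gives $X\vdash cX'$, and hence $X\vdash cY$.
- If $t<k$, apply Lemma 5.1 to $D$ and $F$, with $S=cX'$ and $T=cZ_t$. Both terms stop $DF$. For sign $0$ we obtain $X\vdash Y$. For sign $+$ we obtain $X\vdash\mu(D)Y$, which we lower to $X\vdash cY$.

Again the cost of each stage is linear in the number of letters added. ∎

## 7. Proof of Theorem 1

**Parts (a) and (b).** We saw in Section 2 that RC contains $\mathrm{WC}^v$. Let $X=Ax$.

If $Y=B\top$, then $X\vdash Y$ is derivable in RC exactly when $A\vdash B$ is. One direction substitutes $\top$ for $x$, and the other uses $Ax\vdash A$. So Proposition 5.2 applies.

Let $Y=Bp$. By Lemma 2.2, derivability requires $x=p$. If $B$ is empty, it also requires $A$ to be empty, and then the sequent is an axiom. Otherwise write $B=HbB'$, where $b=\mu(B)$ and $H>b$. The algorithm accepts if and only if
$$A\vdash_{\mathrm{RC}}H,\qquad A\ge b,\qquad \sigma(Ap,B'p)=+. \tag{9}$$
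By Propositions 5.2 and 6.3, this takes time $O(n)$.

Suppose that RC derives $Ap\vdash Bp$. By (1), it derives $Ap\vdash H$ and $Ap\vdash bB'p$. The first gives $A\vdash_{\mathrm{RC}}H$. The second gives a walk labelled $bB'$ from $0$ to the last point of $M(Ap)$. This walk crosses every letter of $A$, so $A\ge b$. Its second point is nonzero and satisfies $B'p$. Thus (9) holds.

Conversely, assume (9). The two propositions give $Ap\vdash H$ and $Ap\vdash\mu(A)B'p$ in $O(n)$ lines. Lowering and R3 give $Ap\vdash Bp$.

In all our constructions, the word of each term consists of at most two letters followed by a subsequence of one of the two input words. Hence each line has length $O(n)$. The factorizations, critical suffixes, minima and sets $I_t$ are found by $O(n)$ scans, each taking time $O(n)$. So the derivation can be written out in time $O(n^2)$.

**Part (c).** Since $b^k$ is normal and $b^k\prec a$, the sequent $a\vdash b^k$ satisfies (6) and is derivable.

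Fix any derivation of it, and let $1\le i\le k$. Call a line *$i$-new* if $b^i$ is a factor of its succedent but not of its antecedent. The last line is $i$-new. Consider the first $i$-new line.

It is not an axiom other than Mon. It is not the conclusion of Cut, since one premise would be $i$-new. The same holds for R3: in $BcZ$ with $B>c$, an occurrence of $b^i$ lies inside $B$ or inside $cZ$.

So the line is an instance of Mon or the conclusion of Nec. In both cases its succedent, with the first letter removed, has no factor $b^i$. The succedent therefore begins with $b^i$ but not with $b^{i+1}$.

These lines are distinct for distinct $i$, and the $i$-th has at least $i$ letters. ∎

## 8. Closed formulas with conjunction

*Proof of Theorem 2.* **Upper bound.** By Proposition 5.2, it suffices to convert a closed formula of size $n$ into an equivalent worm of length at most $n$, in time $O(n\log n)$. All equivalences in this proof are in RC.

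A *segment* is a nonempty normal word whose first letter, called its *key*, is its least letter. We first show how to *combine* segments, listed by nonincreasing key, into one normal word equivalent to their conjunction.

If segments $Q'\prec Q$ have the same key $b$, then $Q\vdash bQ'\vdash Q'$ by Lemma 3.1. So among segments with equal keys we keep only a $\prec$-largest one.

Process the remaining segments in order, maintaining a normal word $P$ that is initially empty. If the next segment $Q$ has key $b$, then $P>b$. Write $Q=bUQ'$, where $U$ is the right block of the first letter. Thus $Q'$ is empty or is a segment with key $b$.

If $U\prec P$, replace $Q$ by $Q'$. This preserves $P\wedge Q$ up to equivalence. Indeed $Q\vdash Q'$, and Lemma 3.1 and (1) give
$$P\wedge Q'\vdash\mu(P)U\wedge Q'\vdash\mu(P)UQ'\vdash bUQ'.$$
Repeat until $Q$ is empty or $P\preceq U$, and then replace $P$ by $PQ$. By (1), $PQ\equiv P\wedge Q$. The word $PQ$ is normal, because the first letter of $Q$ acquires the left block $P\preceq U$ and no other block changes.

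Now represent each subformula, working bottom up, as a conjunction of segments. Store them in a mergeable priority queue ordered by key, with $O(\log n)$ time per operation [13].

- For $\top$, use the empty queue.
- For a conjunction, merge the two queues.
- For $a\varphi$, extract from the queue of $\varphi$ all segments with key $\ge a$, combine them into $P$, and insert $aP$.

In the last case $P\ge a$, so $aP$ is a segment. The other segments may stay in the queue, because $a(\psi\wedge b\chi)\equiv a\psi\wedge b\chi$ for $b<a$. At the end, combine all remaining segments. There are $O(n)$ queue operations in total.

Store words as doubly linked lists, and give each letter a pointer to the end of its right block. Right blocks of surviving letters never change. The right block of a new letter $a$ is the value of $P$ after all segments with key $>a$ have been processed.

Comparing two words takes time proportional to one plus the shorter length. A comparison followed by a deletion is charged to the deleted letters, for a total of $O(n)$. Every other comparison costs $O(1+\min(|P|,|Q|))$ and is followed by the concatenation of $P$ and $Q$. Associate with each word the set of diamond occurrences from which it was built, including deleted ones, and charge the comparison to the smaller of the two sets. An occurrence is charged only when its set at least doubles, so at most $\log_2n$ times. The total time is $O(n\log n)$.

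**Lower bound.** We use two-letter worms like those in Pakhomov's hardness proof [10]. Choose letters
$$u_1<x_1<\dots<u_k<x_k<v_k<y_k<\dots<v_1<y_1.$$
For each permutation $\pi$ of $\{1,\dots,k\}$, the sequent
$$\bigwedge_{i=1}^k x_iy_i\top\ \vdash\ \bigwedge_{j=1}^k u_{\pi(j)}v_{\pi(j)}\top$$
is derivable and has size $O(k)$.

Suppose that on this input the algorithm never compares $u_i$ with $x_i$, for some $i$. Exchange these two letters in the input. No input letter lies between them, so the computation is unchanged. The succedent now has the conjunct $x_iv_i$. By (1), the antecedent is equivalent to the worm
$$x_ky_k\cdots x_{i+1}y_{i+1}\;u_iy_i\;x_{i-1}y_{i-1}\cdots x_1y_1.$$
In its path model, a walk from $0$ labelled $x_iv_i$ cannot cross $u_i$, and all letters before $u_i$ are smaller than $v_i$. So there is no such walk, and the algorithm accepts an underivable sequent.

Hence the algorithm compares $u_i$ with $x_i$ for every $i$. If $\pi$ and $\pi'$ give the same computation, these comparisons show that $u_{\pi'(j)}<x_{\pi(j)}$ for all $j$. Then $\pi'(j)\le\pi(j)$ for all $j$, so $\pi'=\pi$. There are therefore at least $k!$ different computations, and one of them makes $\Omega(k\log k)$ comparisons. ∎

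## 9. Non-Euclidean universal models

Here the letters are ordinals. A model is *universal* for WC if the worm sequents valid in it are exactly the derivable ones. It is *Euclidean* if $uR_av$ and $uR_bw$ imply $vR_bw$ whenever $a>b$.

Ignatiev's model $\mathcal I$ is universal; see [9] and [1, §7]. Its points are certain sequences of ordinals, and $fR_\xi g$ means that $f$ and $g$ agree below $\xi$ and $f(\xi)>g(\xi)$. We need two facts about its points. First, a point vanishes after any entry that is zero or a successor. Second, the following sequences are points:
$$x=(\omega+1,0,\dots),\quad x'=(\omega+2,0,\dots),\quad y=(\omega,1,0,\dots),\quad z=(\omega,0,\dots).$$
Let $\mathrm{Th}(f)$ be the set of worms true at $f$ in $\mathcal I$.

Theorem 8.1 of [1] says that every Euclidean universal model realizes $\mathrm{Th}(f)$ for each point $f$ on the main axis of $\mathcal I$. The point $x$ lies on this axis. The authors ask whether the Euclidean hypothesis can be dropped. It cannot.

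**Proposition 9.1.** *Let $\mathcal U$ be $\mathcal I$ with the single additional edge $xR_1z$. Then $\mathcal U$ is universal for WC, but no point of $\mathcal U$ has worm theory $\mathrm{Th}(x)$.*

*Proof.* In $\mathcal I$, the point $x$ has only $R_0$-successors, and they include all $R_0$-successors of $y$. The only other edge leaving $y$ is $yR_1z$. Hence
$$\mathrm{Th}(y)\setminus\mathrm{Th}(x)=\{1B:B\in\mathrm{Th}(z)\}.$$
The only point with first entry $\omega+1$ is $x$. So every edge into $x$ has label $0$, and its source is also $R_0$-related to $y$. By induction on worms, $x$ has theory $\mathrm{Th}(x)\cup\mathrm{Th}(y)$ in $\mathcal U$, and all other points keep their theories. Therefore every derivable sequent is valid in $\mathcal U$.

An underivable sequent $A\vdash B$ fails at some point of $\mathcal I$. It still fails there in $\mathcal U$, unless that point is $x$ and $B$ begins with $1$. In that case it fails at $x'$, which satisfies $\mathrm{Th}(x)$ and no worm beginning with $1$. So $\mathcal U$ is universal.

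In $\mathcal I$, the worm $01$ holds at $f$ exactly when $f(0)>\omega$, and $001$ holds exactly when $f(0)>\omega+1$. Thus no point other than $x$ has theory $\mathrm{Th}(x)$. In $\mathcal U$ the point $x$ satisfies the worm $1$, which is not in $\mathrm{Th}(x)$. ∎

## References

1. A. de Almeida Borges and J. J. Joosten, The Worm Calculus, *Advances in Modal Logic* 12 (2018). arXiv:1803.10543.
2. L. D. Beklemishev, Veblen hierarchy in the context of provability algebras, *Logic, Methodology and Philosophy of Science, Proceedings of the Twelfth International Congress* (2005), 65–78.
3. L. D. Beklemishev, Calibrating provability logic: from modal logic to reflection calculus, *Advances in Modal Logic* 9 (2012), 89–94.
4. L. D. Beklemishev, Positive provability logic for uniform reflection principles, *Annals of Pure and Applied Logic* 165 (2014), 82–105.
5. L. D. Beklemishev, A note on strictly positive logics and word rewriting systems. arXiv:1509.00666.
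6. L. D. Beklemishev, D. Fernández-Duque and J. J. Joosten, On provability logics with linearly ordered modalities, *Studia Logica* 102 (2014), 541–566.
7. E. V. Dashkov, On the positive fragment of the polymodal provability logic GLP, *Mathematical Notes* 91 (2012), 318–333.
8. J.-P. Duval, Factorizing words over an ordered alphabet, *Journal of Algorithms* 4 (1983), 363–381.
9. D. Fernández-Duque and J. J. Joosten, Models of transfinite provability logic, *Journal of Symbolic Logic* 78 (2013), 543–561.
10. F. Pakhomov, On the complexity of the closed fragment of Japaridze's provability logic. arXiv:1305.6065.
11. C. Perini Brogi and J. J. Joosten, Modular proof analysis and cut elimination for the Reflection Calculi $\mathsf{RC}_1$ and $\mathsf{QRC}_1$. arXiv:2611.01248.
12. S. Santiago-Fernández, J. J. Joosten and D. Fernández-Duque, A tree rewriting system for the Reflection Calculus. arXiv:2407.13619.
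13. J. Vuillemin, A data structure for manipulating priority queues, *Communications of the ACM* 21 (1978), 309–315.
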